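\documentclass[preprint,3p,12pt,authoryear]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\re}{r.e.\ }
\newcommand{\leqt}{\leq_{\mathrm{T}}}
\newcommand{\nleqt}{\nleq_{\mathrm{T}}}

\begin{document}

\begin{frontmatter}

\title{A short proof that four lattices characterize\\ $\geq\omega^\omega$-fickleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Downey and Greenberg proved that a recursively enumerable (r.e.) degree which bounds the lattice $M_3$ contains a set of fickleness $\geq\omega^\omega$. Ko showed that one of the three joins of $M_3$ can be dropped from the hypothesis, and so found three more lattices that characterize the same degrees. Both proofs are constructions with nested families of followers and backup sets. We prove Ko's theorem by a short induction on the exponent of $\omega$, with no requirements or followers. Each step of the induction uses the pigeonhole principle and one application of each meet condition. In a separate section we prove the converse for all four lattices at once, which makes the whole characterization self-contained.
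\end{abstract}

\begin{keyword}
recursively enumerable \sep Turing degrees \sep fickleness \sep lattice \sep embedding
\MSC 03D25 \sep 03D55
\end{keyword}

\end{frontmatter}

\section{Introduction}

Whether a finite lattice embeds below a given recursively enumerable (r.e.) Turing degree can depend on how often the sets in that degree must change their minds when they are approximated. The five-element modular non-distributive lattice $M_3$ is the standard example. It embeds in the \re degrees \citep{lachlan1972}, but not below every nonzero one \citep{weinstein1988,downey1990}. \citet{dgw2007} showed that a weaker configuration, the critical triple, appears below exactly the \re degrees whose ``\emph{fickleness}'' exceeds $\omega$. \citet{dg2020} then showed that $M_3$ appears below exactly those that contain a set of fickleness $\geq\omega^\omega$.

While searching for a lattice between these levels, \citet[Theorem 3.2]{ko2021} proved that the lower bound $\omega^\omega$ survives when one join of $M_3$ is dropped. It follows that three further lattices behave like $M_3$. Her proof refines that of Downey and Greenberg, and these are the only proofs we know. To defeat $\omega^r$-fickleness, it runs $2r-1$ nested followers, each protected by its own layers and each with its own family of backup sets and functionals. It then examines the ways in which the layers can be peeled. The case $r=2$ is described in her paper, and the verification and the general case are referred to \citet{dg2020}.

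We replace this construction by an induction. Let $A,B,C$ be the three generators. The mind-change ordinal of a suitable set divides the stages into \emph{$k$-blocks}, during which the coefficients of $\omega^k,\omega^{k+1},\ldots$ stay constant. Let $E_k$ record which numbers enter $A$ by the end of a given $k$-block. Then $A$ computes every $E_k$, the first of these sets is computable, and the last one computes $A$. One meet condition shows that if $B$ computes $E_k$, then $C$ computes $E_{k+1}$. The other hands $E_{k+1}$ back to $B$. Hence $C$ computes $A$.

Two ingredients are borrowed. Layers, which are iterated uses of the join reductions, come from \citet{cds1998}. Choosing the number of layers from the mind-change ordinal, for all guesses at an approximation simultaneously, comes from \citet{dgw2007} and \citet{dg2020}. Our contribution is to choose the ordinals once, before either meet condition is used, and then to induct on the sets $E_k$.

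Section~\ref{sec:necessary} contains the complete proof of Ko's theorem. Section~\ref{sec:sufficient} is independent of it and proves the converse for the four lattices, which \citet[Lemma 2.1]{ko2021} states as an application of known techniques. Section~\ref{sec:future} closes with a question.

\subsection{Fickleness below $\omega^\omega$}

We code an ordinal below $\omega^n$ by the $n$ coefficients of its Cantor normal form.

\begin{Definition}
An \emph{$\omega^n$-approximation} is a pair of computable functions $g(x,s)\in\{0,1\}$ and $o(x,s)<\omega^n$ such that $o(x,s+1)\leq o(x,s)$, with strict inequality whenever $g(x,s+1)\neq g(x,s)$. It \emph{approximates} the set $\lim_s g(-,s)$. A set is \emph{$\geq\omega^\omega$-fickle} if it has no $\omega^n$-approximation for any $n$.
\end{Definition}

This agrees with the definition in \citet{ko2021}. The canonical well-orderings used there have computable Cantor normal forms, and the normalization $g(x,0)=0$ raises $n$ by at most one.

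As usual, there is a uniformly computable list of $\omega^{n_e}$-approximations $(g_e,o_e)$ which approximates every set that is not $\geq\omega^\omega$-fickle. To obtain it, take each $n$ and each pair of partial computable functions. On input $x$, start with guess $0$ and ordinal $\omega^n$. Copy the values of the pair in order as they converge, and stop copying if they break the rules for an $\omega^n$-approximation. The result is an $\omega^{n+1}$-approximation, and it has the same limit as the pair if the pair was an $\omega^n$-approximation.

\subsection{The Four Lattices}

We present each lattice as a family of sets of letters, ordered by inclusion. A set is \emph{closed} if it obeys the rules in Table~\ref{tab:lattices}, where $bc\to a$ means that a set containing $b$ and $c$ contains $a$. In $K_2$ and $K_4$, a closed set that contains $b$ or $c$ must also contain $e$. Every closed set contains a further letter $0$, which we write only when it stands alone.

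\begin{table}[ht]
\centering
\begin{tabular}{lll}
Lattice & Rules & Closed sets\\ \hline
$K_1=M_3$ & $bc\to a,\quad ac\to b,\quad ab\to c$ & $0,\ a,\ b,\ c,\ abc$\\
$K_2$ & $bc\to a,\quad ae\to b$ & $0,\ a,\ e,\ be,\ ce,\ abe,\ abce$\\
$K_3$ & $bc\to a,\quad ac\to b$ & $0,\ a,\ b,\ c,\ ab,\ abc$\\
$K_4$ & $bc\to a,\quad ae\to b,\quad ae\to c$ & $0,\ a,\ e,\ be,\ ce,\ abce$
\end{tabular}
\caption{The lattices in the top row of Figure 5 of \citet{ko2021}, from left to right.}
\label{tab:lattices}
\end{table}

The following facts can be read from the table.
\begin{itemize}
\item[(L1)] Meets are intersections. The join of $u$ and $v$ is obtained from $u\cup v$ by applying the listed rules.
\item[(L2)] Incomparable closed sets share no letter other than $0$ and $e$. Neither of these is the conclusion of a listed rule, and no letter is the conclusion of two.
\item[(L3)] The least closed sets $\bar a,\bar b,\bar c$ containing $a,b,c$ satisfy $\bar a\leq\bar b\vee\bar c$, $\bar b\leq\bar a\vee\bar c$, $\bar a\wedge\bar b=\bar a\wedge\bar c=0$, and $\bar a\nleq\bar c$.
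\end{itemize}

\section{Why $\geq\omega^\omega$-Fickleness is Necessary} \label{sec:necessary}

\citet{dg2020} proved the next theorem under the additional hypothesis $C\leqt A\oplus B$.

\begin{Theorem}[\citealp{ko2021}] \label{thm:main}
Let $A,B,C$ be \re sets such that
\begin{itemize}
\item[\textup{(J)}] $A\leqt B\oplus C$ and $B\leqt A\oplus C$,
\item[\textup{(M1)}] every \re set computable from both $A$ and $B$ is computable from $C$,
\item[\textup{(M2)}] every \re set computable from both $A$ and $C$ is computable from $B$,
\end{itemize}
and such that $A\nleqt C$, or $B\nleqt C$, or $A\nleqt B$. Then every degree $\mathbf d$ that bounds $A$, $B$ and $C$ contains a $\geq\omega^\omega$-fickle set.
\end{Theorem}

By (L3), the theorem applies to any copy of one of the four lattices. Together with Theorem~\ref{thm:embed} below, it gives:

\begin{Corollary}[\citealp{dg2020,ko2021}]
Let $K$ be one of $K_1,\ldots,K_4$. An \re degree bounds a copy of $K$ in the \re degrees if and only if it contains a $\geq\omega^\omega$-fickle set.
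\end{Corollary}

We now prove Theorem~\ref{thm:main}. Put $D=A\oplus B\oplus C$. If $Z\leqt D$ is $\geq\omega^\omega$-fickle and $X\in\mathbf d$, then $Z\oplus X\in\mathbf d$ is $\geq\omega^\omega$-fickle too. So we assume that \emph{no set computable from $D$ is $\geq\omega^\omega$-fickle}, and show that $A\leqt C$. This suffices, since $B\leqt C$ then follows from (J), and $A\leqt B$ from (M2).

Say that $A$ \emph{changes below $z$ at stage $t$} if a number less than $z$ lies in $A_t-A_{t-1}$. It has \emph{settled below $z$ by stage $s$} if it does not change below $z$ after stage $s$. The first lemma supplies the layers. Superscripts on $\ell$ and $\ell_s$ denote iteration.

\begin{Lemma} \label{lem:layers}
There are enumerations of $A,B,C$ and a computable function $\ell_s(z)\geq z$, nondecreasing in $s$ and in $z$, with the following properties.
\begin{enumerate}
\item The limit $\ell(z)=\lim_s\ell_s(z)$ is finite and computable from $D$.
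\item Let $z\leq s$, and suppose that $C$ has settled below $\ell_s(z)$ by stage $s$. If one of $A,B$ changes below $z$ at a stage $t>s$, then the other changes below $\ell_s(z)$ at a stage in $(s,t]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A=\Phi(B,C)$ and $B=\Psi(A,C)$. Speed up the enumerations so that, for every $s$, the computations $\Phi(B_s,C_s)$ and $\Psi(A_s,C_s)$ converge and agree with $A_s$ and $B_s$ on all inputs below $s$. Let $\ell_s(z)$ be the least number $\geq z$ that exceeds every query made by these computations at stages $r\leq s$ on inputs below $\min(z,r)$. Property 2 holds because a computation cannot change its value unless its oracle changes below the use. The computations on inputs below $z$ eventually become permanent, so $\ell(z)$ is finite. It equals $\ell_s(z)$ for any $s\geq z$ by which all three sets have settled below $\ell_s(z)$, and $D$ can find such an $s$.
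\end{proof}

The second lemma is the only place where the assumption on fickleness is used. It gives an ordinal clock that is still running when many layers have settled.

\begin{Lemma} \label{lem:clock}
There are a number $n$, a computable function $o(x,s)<\omega^n$ that is nonincreasing in $s$, and functions $T(x)$ and $m(x)$ such that:
\begin{itemize}
\item[\textup{(a)}] $o(x,s)<o(x,T(x))$ for some $s>T(x)$;
\item[\textup{(b)}] for $t\leq T(x)$, all coefficients of $o(x,t)$ are less than $m(x)$;
\item[\textup{(c)}] $A,B,C$ have settled below $\ell^{\,2n\cdot m(x)}(x)$ by stage $T(x)$;
\item[\textup{(d)}] the relations $t\leq T(x)$ and $j\leq m(x)$ are r.e.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\mu_e(x,s)$ be one more than the largest coefficient of any $o_e(\langle e,x\rangle,t)$ with $t\leq s$. It is eventually constant in $s$. So there is a least stage $s=T_e(x)$ by which $A,B,C$ have settled below $\ell^{\,2n_e\cdot\mu_e(x,s)}(x)$, and $D$ can find it. Thus $D$ computes the set
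\[Z(\langle e,x\rangle)=1-g_e(\langle e,x\rangle,T_e(x)).\]
Fix $e$ such that $(g_e,o_e)$ approximates $Z$. Put $n=n_e$, $o(x,s)=o_e(\langle e,x\rangle,s)$, $T=T_e$, and $m(x)=\mu_e(x,T(x))$.

The guess for $Z(\langle e,x\rangle)$ at stage $T(x)$ is wrong, which gives (a). Parts (b) and (c) hold by definition. For (d), recall that $\ell$ is the nondecreasing limit of the $\ell_s$. Hence it is an \re condition on $x$ and $s$ that one of the three sets changes below $\ell^{\,2n\cdot\mu_e(x,s)}(x)$ after stage $s$. Now $t\leq T(x)$ says that this happens for all $s<t$, and $j\leq m(x)$ says that $j\leq\mu_e(x,t)$ for some $t\leq T(x)$.
\end{proof}

For \re sets $E$ and $P$, say that a set $Y$ \emph{decides $E$ on $P$} if some algorithm with oracle $Y$ halts on every member of $P$ and correctly reports whether it is in $E$. If $P$ is the range of a computable function $\pi$, this just says that the \re set $\pi^{-1}(E)$ is computable from $Y$. So the meet conditions take the following form:
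\begin{itemize}
\item[(M1)] if $A$ and $B$ decide $E$ on $P$, then so does $C$;
\item[(M2)] if $A$ and $C$ decide $E$ on $P$, then so does $B$.
\end{itemize}

Fix $x$, and write $o(x,s)=\omega^{n-1}\alpha_{n-1}(s)+\cdots+\omega\alpha_1(s)+\alpha_0(s)$. For $k\leq n$, two stages lie in the same \emph{$k$-block} (for $x$) if they give the same value to $\alpha_i$ for all $i\geq k$. Blocks are intervals, because $o$ is nonincreasing, and there is only one $n$-block. Within a $(k+1)$-block, each new $k$-block lowers $\alpha_k$. Therefore
\begin{equation} \label{eq:count}
\text{from stage $t$ on, the $(k+1)$-block of $t$ meets at most $\alpha_k(t)+1$ many $k$-blocks.}
\end{equation}
Define
\begin{align*}
h_k(x)&=\ell^{\,2(n-k)\cdot m(x)}(x),\\
P_k&=\{(x,t,y): t\leq T(x)\text{ and }y<h_k(x)\},\\
E_k&=\{(x,t,y): y\in A_r\text{ for some stage $r$ in the $k$-block of $t$}\}.
\end{align*}
The set $E_k$ is r.e. By (d), so are the relation $z\leq h_k(x)$ and the set $P_k$.

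\begin{Lemma} \label{lem:induction}
For every $k\leq n$, each of $A$, $B$ and $C$ decides $E_k$ on $P_k$.
\end{Lemma}

\begin{proof}
The oracle $A$ decides $E_k$ everywhere, since it can tell whether and when $y$ enters $A$. For $B$ and $C$ we use induction on $k$. If $t\leq T(x)$, then the $0$-block of $t$ is finite by (a), and we can wait for it to end. So no oracle is needed when $k=0$.

Suppose that $k<n$ and that $B$ decides $E_k$ on $P_k$. Let $Q$ be the \re set of triples $(x,s,z)$ for which there are stages $q\leq q'$, both after $s$ and both in the same $k$-block, such that
\[B\text{ changes below $z$ at stage }q\qquad\text{and}\qquad A\text{ changes below $z$ at stage }q'.\]
Let $P$ be the \re set of triples $(x,s,z)$ with $z\leq h_k(x)$.

\medskip\noindent\emph{Step 1: $C$ decides $Q$ on $P$.} The oracle $A$ decides $Q$, because it can bound $q'$. The oracle $B$ can list the finitely many stages $q>s$ at which $B$ changes below $z$. As $z\leq h_k(x)\leq h_0(x)$, part (c) gives $q\leq T(x)$ for each of them. So $(x,q,y)\in P_k$ for all $y<z$. By induction, $B$ can find the numbers $y<z$ that enter $A$ by the end of the $k$-block of $q$. A suitable $q'$ exists exactly when one of these numbers is missing from $A_{q-1}$. Hence $B$ decides $Q$ on $P$, and (M1) applies.

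\medskip\noindent\emph{Step 2: $C$ decides $E_{k+1}$ on $P_{k+1}$.} Let $(x,t,y)\in P_{k+1}$, and put $N=\alpha_k(t)+1$. By (b), $N\leq m(x)$. Given a stage $s$, write $z_i=\ell_s^{\,i}(y+1)$. Whatever $s$ is,
\[z_{2N}\leq\ell^{\,2m(x)}(h_{k+1}(x))=h_k(x).\]
By Step 1, $C$ can therefore search for a stage $s\geq t$ such that
\[z_{2N}\leq s,\qquad C\text{ has settled below $z_{2N}$ by stage }s,\qquad (x,s,z_{2N})\notin Q.\]
Every large $s$ qualifies, so the search halts.

We claim that $y$ does not enter $A$ at any stage $t_0>s$ in the $(k+1)$-block of $t$. If it did, then Lemma~\ref{lem:layers} would give stages
\[t_0\geq t_1\geq\cdots\geq t_{2N}>s\]
such that $A$ changes below $z_i$ at $t_i$ for even $i$, and $B$ does so for odd $i$. Since $(x,s,z_{2N})\notin Q$, the stages $t_{2i+1}$ and $t_{2i}$ lie in different $k$-blocks for each $i<N$. So the interval $[t,t_0]$ meets at least $N+1$ many $k$-blocks, contrary to \eqref{eq:count}.

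By the claim, $(x,t,y)\in E_{k+1}$ if and only if $y\in A_r$ for some $r\leq s$ in the $(k+1)$-block of $t$. This can be checked once $s$ is known.

\medskip\noindent\emph{Step 3.} Both $A$ and $C$ decide $E_{k+1}$ on $P_{k+1}$. By (M2), so does $B$.
\end{proof}

For every $y$, the triple $(y+1,0,y)$ lies in $P_n$, and it lies in $E_n$ if and only if $y\in A$. So Lemma~\ref{lem:induction} gives $A\leqt C$, and Theorem~\ref{thm:main} is proved. \qed

\section{Why $\geq\omega^\omega$-Fickleness is Sufficient} \label{sec:sufficient}

The converse is due to \citet{dg2020} for $M_3$, and is stated by \citet{ko2021} for the other three lattices.

\begin{Theorem} \label{thm:embed}
If an \re degree $\mathbf d$ contains a $\geq\omega^\omega$-fickle set, then each of $K_1,\ldots,K_4$ embeds in the \re degrees below $\mathbf d$, preserving joins and meets.
\end{Theorem}

The methods of this section are known. We combine the traces of \citet{lachlan1972}, the pinball machine of \citet{lerman1973}, the permitting bin of \citet{ds1996} with its trace for the bottom set, and the multiple permitting of \citet{dgw2007} and \citet{dg2020}. The followers form a single stack, so no tree of strategies is needed.

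Fix one of the lattices, an \re set $D\in\mathbf d$, and a $\geq\omega^\omega$-fickle set $Z\in\mathbf d$. By the Modulus Lemma \citep[III.3.2]{soare1987}, $Z$ has a computable approximation $Z_s$ such that $D$ computes, for each $n$, a stage from which $Z_s\restriction n$ is constant.

We appoint numbers as \emph{balls}, each at most once, and give each ball a letter as its \emph{target}. Let $X_p$ be the set of balls with target $p$ that are eventually enumerated. For closed $u$, let $Y_u=\bigcup_{p\in u}X_p$. The embedding is $u\mapsto\deg Y_u$. A ball appointed at stage $s$ exceeds $s$, so targets are computable and the map preserves order. A computation \emph{at stage $s$} uses the sets as they stand at the start of that stage, and queries only numbers below $s$. Hence:
\begin{itemize}
\item[(U)] A ball appointed at stage $s$ or later cannot destroy a computation at stage $s$ or $s+1$.
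\end{itemize}

Besides the joins and the reductions to $D$, we must meet two effective lists of requirements:
\begin{align*}
\rho_i&:\ X_p\neq\Phi(Y_w) &&(w\text{ closed},\ p\notin w),\\
\eta_j&:\ \Phi(Y_u)=\Psi(Y_v)=h\text{ total}\implies h\leqt Y_{u\cap v} &&(u,v\text{ closed and incomparable}).
\end{align*}
A stage is \emph{$j$-expansionary} if the length of agreement of the two sides of $\eta_j$ is greater than at every earlier stage.

A \emph{follower} of $\rho_i$ carries a finite list of balls. Each ball sits at one of the \emph{stations} $i,i-1,\ldots,0,-1$, and stations never increase along the list. Station $i$ is the follower's \emph{start}, station $j$ with $0\leq j<i$ is \emph{gate $j$}, and station $-1$ is the \emph{bin}. The follower is \emph{at} the station of its last ball, and is \emph{finished} if its list is empty. Its \emph{date} is the last stage at which it was appointed or enumerated balls. Followers appointed earlier are \emph{older}.

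To \emph{aim} a follower, we name its last ball the \emph{leader} and choose a closed set $w$ to \emph{avoid}. At the start, $w$ is the set named in $\rho_i$. At gate $j$, it is one of the sets $u,v$ of $\eta_j$ that omits the leader's target. If neither omits it, that target is $e$ by (L2), and no $w$ is needed. The \emph{convoy} consists of the leader and the balls appended after it.

\begin{framed}
\noindent\textbf{Construction.} \emph{Stage $s\geq1$.} A follower is \emph{ready} if
\begin{itemize}
\item it is at its start, and $\Phi(Y_w;x)=0$ at stage $s$, where $x$ is its first ball; or
\item it is at gate $j$, and $s$ is $j$-expansionary or an older follower is at gate $j$; or
\item it is in the bin, and $Z_s$ and $Z_{s-1}$ differ below its date.
\end{itemize}
\begin{enumerate}
\item If some follower is ready, the oldest such follower \emph{acts}. All younger followers are cancelled and removed with their balls.

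If it is at a station $j\geq0$, its convoy moves to station $j-1$. If that station is the bin, we append there a new ball with target $0$. If instead it was already in the bin, its balls in the bin are enumerated and deleted from its list. In either case, we aim the follower if it is now at a gate.

\item If no follower is ready, appoint a new one. The first follower belongs to $\rho_0$. If the youngest follower belongs to $\rho_i$, the new one belongs to $\rho_{i+1}$ when the youngest is at its start or finished, and to $\rho_i$ otherwise. Give it one new ball, at its start, whose target is the letter $p$ of its requirement. Aim it.

\item Consider each follower at a station $\geq0$. If the target $p$ of its last ball is the conclusion of a listed rule $p'p''\to p$, append a new ball at the same station. Its target is one of $p',p''$ outside the avoided set, and is $a$ if possible.
\end{enumerate}
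\end{framed}

Step 3 is possible because a closed set that omits $p$ omits $p'$ or $p''$. So a convoy has no target in the set it avoids. Step 3 chooses $e$ only when $a$ is in the avoided set, and by the rules of $K_2$ and $K_4$ this $e$ is then the first ball after the leader. No rule has conclusion $e$. Hence:
\begin{itemize}
\item[(E)] A ball with target $e$ is appointed only at a stage when its follower is appointed or acts. It stays last in the list until it reaches the bin.
\end{itemize}

Let $N_j$ count the balls of a $\rho_i$-follower at station $j$, just before Step 3 of the latest stage at which it was appointed or acted. Its \emph{rank} is the tuple $(N_i,\ldots,N_0,N_{-1})$, read lexicographically as an ordinal below $\omega^{i+2}$. An action at station $j$ lowers $N_j$ and leaves the earlier entries alone. So every action lowers the rank, and each follower acts finitely often.

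Let $f_0,f_1,\ldots$ be the followers that are never cancelled, in order of age, and let $t_k$ be the last stage at which $f_k$ is appointed or acts. By induction, the followers present at the start of stage $t_k+1$ are exactly $f_0,\ldots,f_k$, none of them is ever ready again, and $f_{k+1}$ is appointed at that stage. In particular the sequence is infinite. At most one $f_k$ ends at any given gate, since the younger of two would be ready.

\begin{Lemma}
Each $Y_u$ is computable from $D$, and $Y_{u\vee v}\leqt Y_u\oplus Y_v$.
\end{Lemma}

\begin{proof}
Given a ball, $D$ searches for a stage from which $Z_s$ is constant below the current date of its follower. Such a stage exists because the date changes finitely often. The follower enumerates nothing afterwards.

For joins, by (L1) it suffices to show that $X_p\leqt X_0\oplus X_{p'}\oplus X_{p''}$ for each rule $p'p''\to p$. Any ball that immediately follows a ball $z$ of target $p$ has target $0$, $p'$ or $p''$. Search for a stage at which $z$ has been enumerated, or has been removed by cancellation, or is immediately followed by a ball that is never enumerated. The search halts because the follower acts finitely often. In the last case $z$ is never enumerated, since an enumeration deletes a final segment of the list.
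\end{proof}

\begin{Lemma} \label{lem:rho}
Every $\rho_i$ is met, and only finitely many of the $f_k$ belong to it.
\end{Lemma}

\begin{proof}
Let $f_k$ belong to $\rho_i$, with first ball $x$. If $f_k$ ends at its start, then $x\notin X_p$, while $\Phi(Y_w;x)$ does not converge to $0$. If it ends finished, then $x\in X_p$, and the computation $\Phi(Y_w;x)=0$ seen when it left its start is permanent. Indeed, its balls at that stage had targets outside $w$, older followers never act again, younger ones were cancelled, and (U) covers later balls. In both cases $\rho_i$ is met, and $f_{k+1}$ belongs to $\rho_{i+1}$.

So if the lemma fails, there are $i$ and $k_0$ such that every $f_k$ with $k\geq k_0$ belongs to $\rho_i$ and ends in the bin. Here we use that at most one $f_k$ ends at each of the gates of $\rho_i$. We approximate $Z(n)$ for $n\geq t_{k_0}$, working at stages $s>n$.

Call a follower \emph{early} if its date is at most $n$, and let the \emph{owner} be the oldest follower that is not early. Let $c(s)$ be the sum of $j+2$ over the unfinished early followers at the end of stage $s$, where $j$ is the follower's station. Then $c$ is nonincreasing. It drops whenever an early follower acts, because that follower either moves down or ceases to be early. An existing owner can be replaced or cancelled only by such an action.

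At each stage $s$ that ends with the owner being a $\rho_i$-follower in the bin, guess $Z_s(n)$, with the ordinal
\[\omega^{i+2}\cdot c(s)+\text{the rank of the owner}.\]
These ordinals never increase. If two are equal, then the owner stayed in the bin between them without being ready. Its date exceeds $n$, so the two guesses agree. Finally, the owner is eventually a fixed $f_k$ with $k>k_0$, so we guess at almost every stage. Thus $Z$ has an $\omega^{i+3}$-approximation, a contradiction.
\end{proof}

\begin{Lemma}
Every $\eta_j$ is met.
\end{Lemma}

\begin{proof}
Suppose that $\Phi(Y_u)=\Psi(Y_v)=h$ is total. There are infinitely many $j$-expansionary stages, so no $f_k$ ends at gate $j$. Let $F$ consist of the $f_k$ that belong to some $\rho_i$ with $i\leq j$ or end at a gate below $j$. It is finite by Lemma~\ref{lem:rho}. Fix $k_1$ such that $f_{k_1}$ is younger than all members of $F$. After stage $t_{k_1}$, no member of $F$ acts or is at gate $j$, and every other follower has gate $j$ among its stations.

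Call a stage $s>t_{k_1}$ \emph{clear} if, at its start,
\begin{itemize}
\item[(i)] every follower outside $F$ is finished, in the bin, or at a station greater than $j$; and
\item[(ii)] no ball then present with target in $u\cap v$ is ever enumerated.
\end{itemize}
The oracle $Y_{u\cap v}$ recognizes clear stages, and $t_k+1$ is clear for every $k\geq k_1$. Given $m$, find a clear stage $s$ at which the length of agreement exceeds $m$, and let $\kappa$ be the common value on input $m$. To prove $h(m)=\kappa$, we show that at every stage $t\geq s$ at least one side has value $\kappa$ on $m$.

Let $t$ be the least counterexample. Call a stage in $[s,t)$ \emph{open} if it equals $s$ or is $j$-expansionary. Both sides have value $\kappa$ at every open stage. Let $r$ be the last open stage, let $f$ be the oldest follower that enumerates during $[r,t)$, and let $r_1$ be the first stage in $[r,t)$ at which it does so. The computations at stage $r$ are destroyed, so by (U), $f$ was appointed before stage $r$. Also $f\notin F$.

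No follower older than $f$ is at gate $j$ during the life of $f$. Such a follower would be there throughout that life, and in particular at the start of stage $r$. If $r=s$, this contradicts clearness. If $r$ is $j$-expansionary, it causes $f$ to be cancelled at stage $r$. So $f$ acts at gate $j$ only at $j$-expansionary stages.

If $f$ was present at the start of stage $s$, it was not in the bin, by (ii) applied to its ball of target $0$. So either at that time or at its later appointment, all its balls were above gate $j$. Hence $f$ acts at gate $j$ during $[s,r_1)$. Let $q$ be the last stage in that interval at which it does so. Then $q$ is open, so $q\leq r$, and $f$ does not act at gate $j$ during $(q,t)$. No older follower enumerates during $[q,t)$: before stage $r$ this would cancel $f$, and from stage $r$ on it contradicts the choice of $f$. Younger followers are cancelled at stage $q$. Therefore:
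\begin{itemize}
\item[($*$)] Every ball enumerated during $[q,t)$ belongs to the convoy that moved at stage $q$, or was appointed at stage $q$ or later.
\end{itemize}

\emph{Case 1: that convoy avoids $u$ or $v$.} By ($*$) and (U), the computation on the avoided side at stage $q$ survives to stage $t$. Its value is $\kappa$, a contradiction.

\emph{Case 2: that convoy is a single ball $z$ with target $e\in u\cap v$.} By (E), the next enumeration by $f$ includes $z$. So by (ii), $z$ was appointed at a stage $q'$ with $s\leq q'<q$. By (E) again, $f$ was appointed or acted at stage $q'$, and it enumerates nothing during $(q',q]$. Older followers do not act in that interval, and younger followers that do were appointed after $q'$. Together with ($*$), this shows that every ball enumerated during $(q',t)$ was appointed at stage $q'$ or later. One side has value $\kappa$ at stage $q'+1$, and by (U) that computation survives to stage $t$. This is again a contradiction.
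\end{proof}

The $\rho_i$ ensure that $Y_u\nleqt Y_w$ whenever $u\not\subseteq w$, and the $\eta_j$ ensure that meets are preserved. This proves Theorem~\ref{thm:embed}. \qed

\section{Future Work} \label{sec:future}

To reach $A\leqt C$ from a clock below $\omega^n$, the proof of Lemma~\ref{lem:induction} needs (M1) $n$ times and (M2) only $n-1$ times. In particular, a clock below $\omega$ does not need (M2). This matches the fact that critical triples, which need not satisfy (M2), occur in every \re degree's lower cone once its fickleness exceeds $\omega$. It also suggests an approach to the problem that motivated \citet{ko2021}.

\begin{Question}
Is there a finite lattice whose meets allow the induction of Lemma~\ref{lem:induction} to reach $E_2$ but go no further? Would such a lattice characterize $>\omega^2$-fickleness?
\end{Question}

\end{document}
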